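# Degrees of stretch factors in the Torelli group and in other normal subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\ge2$ we determine the algebraic degrees of pseudo-Anosov stretch factors in the Torelli group of the closed surface of genus $g$. They are the even integers from $2$ to $6g-6$ and the odd integers from $3$ to $3g-3$. This answers a question of Margalit. The same holds in every term of the Johnson filtration. Moreover, every infinite normal subgroup of the mapping class group realises all possible trace field degrees and all possible even stretch factor degrees.

## 1. Introduction

Let $f$ be a pseudo-Anosov mapping class with stretch factor $\lambda$. Its *degree* is $[\mathbb Q(\lambda):\mathbb Q]$, and its *trace field* is $\mathbb Q(\lambda+\lambda^{-1})$. Let $S_g$ be the closed oriented surface of genus $g\ge2$, let $\mathcal I_g\le \mathrm{Mod}(S_g)$ be its Torelli group, and put
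$$\mathcal D_g=\{d\text{ even}:2\le d\le 6g-6\}\ \cup\ \{d\text{ odd}:3\le d\le 3g-3\}.$$

**Previous results.** By Thurston [Th] and Long [Lo], the degree of every pseudo-Anosov element of $\mathrm{Mod}(S_g)$ lies in $\mathcal D_g$. Strenner [St] showed that all of $\mathcal D_g$ occurs. Margalit [Ma, Problem 10.6] asked which degrees occur in $\mathcal I_g$. Strenner reported experiments suggesting that all of them do, and raised the question for other subgroups.

The best previous result known to me is due to Lanneau and Liechti [LL]. They realised in $\mathcal I_g$ all trace field degrees $1,\dots,3g-3$ and all even degrees in $\mathcal D_g$, using the Thurston–Veech construction when $g\ge3$. They left open the construction of odd degrees in $\mathcal I_g$.

**New results.** Call two curves $a,b$ *balanced* if $i(a,b)>0$ and their algebraic intersection number is zero. Then $i(a,b)\ge2$, so the twists $T_a,T_b$ generate a free group of rank two. Consider the following condition on a normal subgroup $N$ of $\mathrm{Mod}(S_g)$:
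$$N\cap\langle T_a,T_b\rangle\neq1\quad\text{for every balanced pair }a,b.\tag{$*$}$$
Twists about balanced curves commute on homology. So the commutator subgroup of $\langle T_a,T_b\rangle$ is a nonabelian free subgroup of $\mathcal I_g$. Hence $(*)$ holds whenever $\mathcal I_g/(N\cap\mathcal I_g)$ has no nonabelian free subgroup.

**Theorem A.** *Let $g\ge2$, and let $N\trianglelefteq\mathrm{Mod}(S_g)$ satisfy $(*)$. The set of degrees of pseudo-Anosov elements of $N$ is exactly $\mathcal D_g$. In particular, this holds for the Torelli group, for every term of the Johnson filtration, and for every term of the lower central and derived series of $\mathcal I_g$.*

This solves Margalit's problem in every genus. For even degrees and for trace fields, $(*)$ is not needed.

**Theorem B.** *Let $S$ be an oriented surface of genus $g$ with $n$ punctures, with $\xi=3g-3+n\ge2$. Let $N$ be any infinite normal subgroup of $\mathrm{Mod}(S)$. For every $1\le d\le\xi$, the group $N$ contains a pseudo-Anosov element from the Thurston–Veech construction that has degree $2d$ and a trace field of degree $d$.*

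Theorem B extends Theorems 1–3 of [LL] from the Torelli group to all infinite normal subgroups, including point-pushing subgroups. I do not know whether all the odd degrees occur in every infinite normal subgroup.

Three ideas are borrowed. Odd degrees for $g\ge3$ come from nonorientable quotients, as in [St]. Hilbert's irreducibility theorem is applied to twist exponents, as in [LL]. Irreducible characteristic polynomials are found by reduction modulo a prime, as in [Ri]. The main new tool is Lemma 1. It allows twists of the sign forbidden in Penner's construction without losing the linear action, so that twists can be cancelled modulo $N$.

**Conventions.** Curves are essential, nonperipheral, simple and closed, and are taken up to isotopy. A family of curves *fills* a surface if every curve intersects one of them. Twists are right-handed.

For multicurves $\alpha=(a_i)$ and $\beta=(b_j)$, write $i(\alpha,\beta)$ for the matrix $(i(a_i,b_j))$. For $D=\mathrm{diag}(n_i)$, write $T_\alpha^D=\prod T_{a_i}^{n_i}$. We use the Thurston–Veech construction [Th] in the following form.

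**(T)** If $\alpha\cup\beta$ fills, $X=i(\alpha,\beta)$, and $D,E$ are diagonal with positive integer diagonal entries, then $T_\alpha^DT_\beta^{-E}$ is pseudo-Anosov. It has $\lambda+\lambda^{-1}=2+\mu$, where $\mu$ is the largest eigenvalue of $DXEX^{\mathsf T}$.

## 2. Twisting in Penner's track

Let $\alpha,\beta$ be filling multicurves in minimal position. Near each crossing choose an oriented chart with $\alpha$ horizontal and $\beta$ vertical. Make the crossing a switch, with the west and south edges on one side and the east and north edges on the other. This gives Penner's track $\tau$ [Pe], which may have complementary bigons.

Let $W$ be the space of real edge weights satisfying the switch conditions, and let $W_+$ be the set of nonnegative integral ones. Each $x\in W_+$ determines a carried multicurve $\Phi(x)$, possibly with parallel components. We denote a carried curve and its weight vector by the same letter.

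The Thurston form $\omega$ is a skew bilinear form on $W$ [PH]. To compute $\omega(x,y)$, draw $\Phi(x)$ and $\Phi(y)$ transverse to the ties of $\tau$, and at each crossing orient both strands the same way along $\tau$. Count $+1$ if $\Phi(x)$ passes from the left of $\Phi(y)$ to its right, and $-1$ otherwise. Put
$$t_u(x)=x+\omega(u,x)\,u .$$
For $a\in\alpha$, $b\in\beta$ and $x\in W_+$ we have the standard formulas (see [Pe, Fa])
$$i(a,\Phi(x))=\omega(a,x),\qquad i(b,\Phi(x))=\omega(x,b),\tag{1}$$
$$T_a\Phi(x)=\Phi(t_ax),\qquad T_b^{-1}\Phi(x)=\Phi(t_b^{-1}x).\tag{2}$$
On train paths, $T_a$ inserts one turn around $a$ each time the path arrives at $a$ along an edge of $\beta$.

Let $V_{>0}\subset W$ be the cone of vectors $x=\sum x_aa+\sum x_bb$ with all coefficients positive. For such $x$, glue a flat surface $q(x)$ from rectangles, with one rectangle of width $x_b$ and height $x_a$ for each point of $a\cap b$. In coordinates $(s_1,s_2)$, consider its foliation of slope one, with measure $|ds_2-ds_1|$. For integral $x$ this foliation represents $\Phi(x)$, which is the union of the leaves $s_2-s_1\in\frac12+\mathbb Z$. Thus $\Phi$ extends to a continuous homogeneous map $V_{>0}\to\mathcal{MF}$ satisfying (1).

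**Lemma 1.** *Let $v\notin\alpha$ be a curve carried by $\tau$, whose train path has $\ell$ edges. Let $\alpha'\subset\alpha$ contain every component of $\alpha$ along an edge of which $v$ runs. If all exponents in $D$ are at least $\ell$, then for all $m\ge0$ and $x\in W_+$,*
$$T_v^{-m}T_{\alpha'}^D\,\Phi(x)=\Phi\big(t_v^{-m}t_{\alpha'}^Dx\big),\qquad t_v^{-m}t_{\alpha'}^Dx-x\in W_+ .$$
*The analogous statement holds for $T_v^{m}T_{\beta'}^{-D}$, with $\alpha$ and $\beta$ exchanged.*

*Proof.* Put $y=t_{\alpha'}^Dx$. Whenever a strand of $\Phi(y)$ arrives at some $a\in\alpha'$ along $\beta$, it then follows $a$ for at least $\ell$ edges.

Draw $\Phi(y)$ and $v$ transverse to the ties with as few crossings as possible. Two strands then cross at most once while they run along the same edges, since otherwise an innermost bigon could be removed. In particular, two crossing strands run together only for a finite stretch: otherwise, by periodicity, the crossing would recur.

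Suppose that at some crossing $\Phi(y)$ passes from the right of $v$ to its left. Take the direction of travel to be northeast. At the switch where the two strands merge, $\Phi(y)$ is on the right. So it arrives from the south, while $v$ arrives from the west along some $a\in\alpha'$. Now $\Phi(y)$ follows $a$ for at least $\ell$ edges, and $v$ leaves $a$ sooner. So where the strands separate, $v$ goes north and $\Phi(y)$ goes east. Thus $\Phi(y)$ is still on the right, a contradiction.

Hence $\Phi(y)$ crosses $v$ only from left to right, and does so $\omega(y,v)$ times. The twist $T_v^{-m}$ turns each crossing strand left onto $v$, in the direction of travel. The resulting multicurve is carried, with weights $y+m\,\omega(y,v)v=t_v^{-m}y$. The last statement follows by reversing the orientation of the surface. ∎

Let $F$ be the free group on $\mathsf x,\mathsf y$. For $k\ge2$ let $\theta_k:F\to\mathrm{SL}_2(\mathbb Z)$ be the faithful representation
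$$\mathsf x\mapsto\begin{pmatrix}1&k\\0&1\end{pmatrix},\qquad \mathsf y\mapsto\begin{pmatrix}1&0\\k&1\end{pmatrix}.$$

**Lemma 2.** *Let $a\in\alpha$ and $b\in\beta$, with $k=i(a,b)\ge2$. Suppose that $r\in F$ and that $\theta_k(r)$ sends $(1,0)$ to $\pm(p,q)$, with $p,q>0$. Then*
$$r(T_a,T_b^{-1})(a)=\Phi(pa+qb),\qquad r(t_a,t_b^{-1})(a)=\pm(pa+qb).$$

*Proof.* The maps $t_a,t_b^{-1}$ act on the span of $a,b$ through $\theta_k$. This gives the second formula.

An open regular neighbourhood of $a\cup b$ is a surface glued from $k$ unit squares, with the vertices removed. On it, $T_a$ and $T_b^{-1}$ are isotopic to affine maps with derivatives $\theta_k(\mathsf x)$ and $\theta_k(\mathsf y)$ [Th]. So $r(T_a,T_b^{-1})$ takes $a=\{s_2\in\frac12+\mathbb Z\}$ to $\{ps_2-qs_1\in\frac12+\mathbb Z\}$. This curve has positive slope. It crosses each vertical side $p$ times and each horizontal side $q$ times, so it is $\Phi(pa+qb)$. ∎

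## 3. Proof of Theorem B

**Step 1: carried curves in prescribed $N$-orbits.** Let $\alpha=(a_1,\dots,a_\xi)$ be a pants decomposition. For $j=1,\dots,\xi$ in turn, replace $a_j$ by a different curve $b_j$ so as to obtain a new pants decomposition. Let $\beta=(b_1,\dots,b_\xi)$. The matrix $i(\alpha,\beta)$ is triangular with nonzero diagonal. So $\alpha$ and $\beta$ are pants decompositions with no common curve, and therefore they fill.

By (1), the intersection numbers of $\Phi(x)$ with the curves of $\alpha\cup\beta$ form an invertible integer linear function of $x\in V_{>0}$. So $\Phi:V_{>0}\to\mathcal{MF}$ is injective. Both spaces have dimension $2\xi$, so the image $U$ is an open cone. A curve in $U$ equals $\Phi(x)$ with $x$ rational, and is therefore carried by $\tau$.

An infinite normal subgroup contains a pseudo-Anosov element [Iv, Theorem 1 and Corollary 7.13]. The mapping class group acts minimally on $\mathcal{PMF}$ (see [FLP]), so the attracting points of the conjugates of this element are dense. Hence the $N$-orbit of every curve is dense in $\mathcal{PMF}$.

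The vectors $(i(a_j,z))_j$, for $z\in U$, form an open cone in $\mathbb R^\xi$. We can therefore choose curves $v_l\in(N\cdot a_l)\cap U$, for $l=1,\dots,\xi$, such that the matrix
$$J=(i(a_j,v_l))_{j,l}=(\omega(a_j,v_l))_{j,l}$$
is invertible.

**Step 2: there is $\phi\in N$ with $i(\alpha,\phi\alpha)$ invertible.** Let $D_1,\dots,D_\xi$ be integer diagonal matrices, and write $D_1+\dots+D_\xi=\mathrm{diag}(m_1,\dots,m_\xi)$. Put
$$\phi=T_{v_\xi}^{-m_\xi}T_\alpha^{D_\xi}\cdots T_{v_1}^{-m_1}T_\alpha^{D_1}.$$
Modulo $N$ we have $T_{v_l}=T_{a_l}$, and the $T_{a_l}$ commute. So $\phi\in N$.

If all exponents in all $D_l$ are large, Lemma 1 and (1) give
$$i(a_i,\phi a_j)=\omega\big(a_i,\ t_{v_\xi}^{-m_\xi}t_\alpha^{D_\xi}\cdots t_{v_1}^{-m_1}t_\alpha^{D_1}a_j\big).$$
The right side is a polynomial in the exponents. At $D_1=sI$ and $D_2=\dots=D_\xi=0$, the matrix of these polynomials is $sJJ^{\mathsf T}+O(s^2)$. So its determinant is a nonzero polynomial. It is therefore nonzero for some choice of large integer exponents.

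**Step 3: a positive definite intersection matrix.** Put $X=i(\alpha,\phi\alpha)$. The pants decompositions $\alpha$ and $\phi\alpha$ have no common curve, so they fill. By (T), the element $\psi=T_{\phi\alpha}^{-1}T_\alpha\in N$ is pseudo-Anosov.

Apply (1) and (2) to the track of the pair $(\alpha,\phi\alpha)$. For a weight vector in the span of these curves, let $u$ be its vector of $\alpha$-coefficients and $w$ its vector of intersection numbers with $\alpha$. Then $T_\alpha$ acts by $(u,w)\mapsto(u+w,w)$, and $T_{\phi\alpha}^{-1}$ acts by $(u,w)\mapsto(u,w+XX^{\mathsf T}u)$.

So for $m\ge1$ the matrix $i(\alpha,\psi^m\alpha)$ is a nonzero polynomial in $XX^{\mathsf T}$ with nonnegative coefficients. It is thus symmetric and positive definite. Fix $m$ so large that every pair $a_i,\psi^ma_j$ fills $S$.

**Step 4: the exponents.** Let $\gamma=(a_1,\dots,a_d)$ and $G=i(\gamma,\psi^m\gamma)$. The matrix $G$ is symmetric and positive definite, with positive entries. For $D=\mathrm{diag}(n_1,\dots,n_d)$ with positive integers $n_i$, the commutator
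$$f_D=T_\gamma^D\,T_{\psi^m\gamma}^{-D}$$
lies in $N$. By (T) it is pseudo-Anosov with $\lambda+\lambda^{-1}=2+\rho^2$, where $\rho$ is the largest eigenvalue of $DG$.

The polynomial $\det(tI-DG)\in\mathbb Q[n_1,\dots,n_d,t]$ is irreducible. Indeed, it is homogeneous and not divisible by $t$, so it suffices to consider $\det(I-DG)$. This has degree one in each $n_i$, so a factorisation would partition the variables. Take $n_i,n_j$ in different factors and set the other variables to zero. This gives $G_{ij}^2=0$, which is false.

Hilbert's irreducibility theorem says that an irreducible polynomial over a number field, monic in $t$, remains irreducible for some positive integer values of its other variables [Se, Chapter 3]. So we can choose $D$ such that $K=\mathbb Q(\rho)$ has degree $d$. The conjugates of $\rho$ are the eigenvalues of $DG$, which are positive. Their squares are therefore distinct, so $\mathbb Q(\rho^2)=K$.

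For each positive integer $s$, the map $f_{sD}$ has $\lambda+\lambda^{-1}=2+s^2\rho^2$. Its trace field is $K$, and $\mathbb Q(\lambda)=K\big(\sqrt{s^2\rho^2+4}\big)$. The polynomial $t^2-\rho^2s^2-4$ is irreducible in $K[s,t]$. By Hilbert's theorem again, some $f_{sD}$ has degree $2d$. ∎

## 4. A criterion for odd degree

**Proposition 3.** *Let $d\ge3$ be odd. Let $\alpha=(a_1,\dots,a_d)$ and $\beta=(b_1,\dots,b_d)$ be multicurves that fill $S_g$. Suppose that:*

1. *the matrix $X=i(\alpha,\beta)$ is symmetric and invertible, with zero diagonal;*
2. *for every $i$ there is $j$ such that both pairs $a_i,b_j$ and $a_j,b_i$ are balanced.*

*Then every normal subgroup $N$ satisfying $(*)$ contains a pseudo-Anosov element of degree $d$.*

*Proof.* Put $u_i=a_i+b_i\in W_+$. Let $L\cong\mathbb R^d$ be the span of the $u_i$, and let $\ell_i$ be the linear form on $L$ with $\ell_i(u_j)=X_{ij}$. By hypothesis 1, the map $t_{a_i}t_{b_i}^{-1}$ preserves $L$ and acts on it by
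$$Q_i(x)=x+\ell_i(x)\,u_i .$$

Let $\Gamma$ be the set of $M\in\mathrm{SL}_d(\mathbb Z)$ such that $M-I$ is nonnegative and some $f\in N$ satisfies
$$f\,\Phi(x)=\Phi(Mx)\quad\text{for all }x\in L\cap W_+.\tag{3}$$
This is a semigroup, so its Zariski closure $H\subset\mathrm{SL}_d(\mathbb C)$ is a group.

**Step 1: elements of $\Gamma$.** Fix $i$, take $j$ as in hypothesis 2, and put $k=X_{ij}\ge2$. By $(*)$, each of the conditions
$$r(T_{a_i},T_{b_j}^{-1})\in N,\qquad r(T_{b_i}^{-1},T_{a_j})\in N$$
defines a nontrivial normal subgroup of $F$. Their intersection $F_0$ is again nontrivial and normal.

The group $\theta_k(F_0)$ does not fix the line through $(1,0)$. Otherwise, by normality, it would fix infinitely many lines and be central. So some $r\in F_0$ sends $(1,0)$ to $\pm(p,q)$ with $q>0$. After conjugating $r$ by a large power of $\mathsf x$, we also have $p>0$.

Put $h_n=r\mathsf x^{-n}r^{-1}\mathsf x^n\in F_0$. Let $v=\Phi(pa_i+qb_j)$ and $v'=\Phi(pb_i+qa_j)$. By Lemma 2 and its mirror image,
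$$h_n(T_{a_i},T_{b_j}^{-1})\;h_n(T_{b_i}^{-1},T_{a_j})=\big(T_v^{-n}T_{a_i}^n\big)\big(T_{v'}^{n}T_{b_i}^{-n}\big).$$
This element lies in $N$. For large $n$, Lemma 1 shows that it acts on $W_+$ by $t_v^{-n}t_{a_i}^nt_{v'}^nt_{b_i}^{-n}$, and that it does not decrease any weight.

The form $\omega$ vanishes between $\{a_i,b_j\}$ and $\{b_i,a_j\}$, so the corresponding transvections commute. By Lemma 2, the linear map above therefore equals $h_n(t_{a_i}t_{b_i}^{-1},\,t_{a_j}t_{b_j}^{-1})$. Hence $h_n(Q_i,Q_j)\in\Gamma$ for all large $n$.

**Step 2: $H=\mathrm{SL}_d(\mathbb C)$.** We have $L=\langle u_i,u_j\rangle\oplus(\ker\ell_i\cap\ker\ell_j)$. The maps $Q_i,Q_j$ act through $\theta_k$ on the first summand and trivially on the second. In the basis $u_i,\ pu_i+qu_j$ of the first summand,
$$h_n(Q_i,Q_j)=\begin{pmatrix}1&0\\cn&1\end{pmatrix}\begin{pmatrix}1&c'n\\0&1\end{pmatrix}$$
with constants $c,c'\ne0$. So $H$ contains these matrices for all $n\in\mathbb C$. They have no common eigenvector and generate a connected group. Proper connected subgroups of $\mathrm{SL}_2(\mathbb C)$ are triangularisable, so this group is $\mathrm{SL}_2(\mathbb C)$.

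In particular, for every $i$ the group $H$ contains the full transvection group
$$\{x\mapsto x+s\,\ell_i(x)u_i:\ s\in\mathbb C\}.$$

These groups together act irreducibly. Since $X$ is invertible, some $\ell_i$ is nonzero on any given nonzero invariant subspace, and that subspace then contains $u_i$. It also contains $u_j$ whenever $X_{ij}\neq0$. Since $\alpha\cup\beta$ is connected, it contains every $u_j$.

By McLaughlin's theorem [Mc], an irreducible subgroup of $\mathrm{SL}_d(\mathbb C)$ generated by full transvection groups is either $\mathrm{SL}_d(\mathbb C)$ or a symplectic group. Since $d$ is odd, $H=\mathrm{SL}_d(\mathbb C)$.

**Step 3: an irreducible characteristic polynomial.** A Zariski dense subgroup of $\mathrm{SL}_d(\mathbb Z)$ maps onto $\mathrm{SL}_d(\mathbb F_\pi)$ for all large primes $\pi$ [MVW]. A nonempty subsemigroup of a finite group is a subgroup, so $\Gamma$ itself maps onto $\mathrm{SL}_d(\mathbb F_\pi)$.

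Multiplication by a generator of the norm-one subgroup of $\mathbb F_{\pi^d}^\times$ has determinant one and irreducible characteristic polynomial. Hence some $M\in\Gamma$ has a characteristic polynomial that is irreducible over $\mathbb Q$.

The nonnegative matrix $M$ is then irreducible, and it has positive diagonal, so it is primitive. Its Perron–Frobenius eigenvalue $\lambda>1$ has degree $d$. The positive eigenvector $z\in L\cap V_{>0}$ has $\mathbb Q$-linearly independent coordinates in the basis $(u_i)$, because $M$ has no proper nonzero rational invariant subspace.

**Step 4: the element $f\in N$ in (3) is pseudo-Anosov.** Suppose that $f^m(c)=c$ for a curve $c$ and some $m\ge1$. Then
$$i(c,\Phi(M^{mn}u_l))=i(c,\Phi(u_l))\quad\text{for all }l\text{ and all }n\ge0.\tag{4}$$
Dividing by $\lambda^{mn}$ and letting $n\to\infty$ gives $i(c,\Phi(z))=0$. So $c$ is represented in $q(z)$ by a chain of saddle connections of slope one, where we regard all vertices of the rectangles as marked points.

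These saddle connections persist in $q(x)$ for $x\in L$ near $z$. The horizontal and vertical components of each one are integer linear forms in $x$. The two forms agree at $z$, so by linear independence they agree on $L$. Hence $i(c,\Phi(x))=0$ for all $x\in L$ projectively near $z$.

For large $n$ this applies to $x=M^{mn}u_l$. By (4), $c$ is disjoint from $\Phi(u_l)=a_l\cup b_l$ for every $l$. This contradicts filling.

So $f$ has no periodic curve and is pseudo-Anosov. By (1) and (3), the intersection number of $f^n(a_1\cup b_1)$ with $\alpha$ grows like $\lambda^n$. So the stretch factor of $f$ is $\lambda$. ∎

## 5. Odd degrees in genus at least three

**Proposition 4.** *For $g\ge3$ and odd $d$ with $3\le d\le3g-3$, there are multicurves on $S_g$ satisfying the hypotheses of Proposition 3.*

### 5.1. Reduction to half of the surface

Let $Y$ be a compact oriented surface of genus $\lfloor g/2\rfloor$, with one boundary component if $g$ is even and two if $g$ is odd. A pants decomposition of $Y$ has $\xi(Y)=\lfloor(3g-4)/2\rfloor$ curves. So $d=2k+1$ with $1\le k\le\xi(Y)$.

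Write $Y=Z\cup O$, where $Z$ is a four-holed sphere containing $\partial Y$ and $O$ is connected. Choose disjoint arcs $e_1,e_2\subset Z$ with endpoints on $\partial Y$ as follows.

- If $g$ is even, $Z\cap O$ consists of three curves $c_1,c_2,c_3$. Let $e_i$ cut off from $Z$ an annulus containing $c_i$.
- If $g$ is odd, $Z\cap O$ consists of two curves $c_1,c_2$. Let each $e_i$ join the two components of $\partial Y$, in such a way that $e_1\cup e_2$ separates $c_1$ from $c_2$ in $Z$.

Let $a_*$ and $b_*$ be the unique curves of $Z$ disjoint from $e_1$ and from $e_2$, respectively. They are balanced. The arc $e_2$ crosses $a_*$ twice in opposite directions, and likewise for $e_1$ and $b_*$.

A regular neighbourhood of $\partial Y\cup e_i$ is a pair of pants, and its complement $Y_i$ is connected. For odd $g$ we have $\partial Y_1=a_*$ and $\partial Y_2=b_*$. For even $g$ we have $\partial Y_1=a_*\cup c_1$ and $\partial Y_2=b_*\cup c_2$.

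**Lemma 5.** *There are multicurves $A=(a_1,\dots,a_k)$ and $B=(b_1,\dots,b_k)$ in $Y$, disjoint from $e_1$ and from $e_2$ respectively, with the following properties.*

(a) *$A\cup B$ fills $Y$.*

(b) *Put $X_0=i(A,B)$, $p=(i(a_j,e_2))_j$ and $q=(i(b_j,e_1))_j$. Then $X_0$ is invertible and $q^{\mathsf T}X_0^{-1}p\ne0$.*

(c) *Every curve of $A$ is balanced with some curve of $B$, and conversely. Some curve of $A$ has positive geometric and zero algebraic intersection with $e_2$.*

*Proof of Proposition 4 from Lemma 5.* Choose a free involution $\sigma$ of $\partial Y$ that preserves each component and takes $\partial e_1$ to $\partial e_2$. For even $g$ this is possible because the two pairs of endpoints are unlinked.

Let $\bar Y$ be a mirror copy of $Y$, and glue each $y\in\partial Y$ to $\overline{\sigma y}$. The result is $S_g$, and $\iota:y\leftrightarrow\bar y$ is an orientation-reversing involution of it. The closed curve $e=e_1\cup\bar e_2$ is disjoint from $\iota e=\bar e_1\cup e_2$.

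Put $\alpha=(A,\bar B,e)$ and $\beta=\iota\alpha=(\bar A,B,\iota e)$. Then
$$i(\alpha,\beta)=\begin{pmatrix}0&X_0&p\\X_0^{\mathsf T}&0&q\\p^{\mathsf T}&q^{\mathsf T}&0\end{pmatrix}.$$
Its determinant is $\pm2(\det X_0)^2\,q^{\mathsf T}X_0^{-1}p\neq0$, so hypothesis 1 holds. Hypothesis 2 follows from (c) and the symmetry $\iota$.

By (a), a curve disjoint from $\alpha\cup\beta$ must be a component of $\partial Y$. But $e$ crosses each of these essentially. So $\alpha\cup\beta$ fills. ∎

### 5.2. Proof of Lemma 5

**Moves.** Let $C$ be a multicurve in $Y$ and let $c\in C$. Cut $Y$ along $C\setminus c$, and let $R$ be the component containing $c$. Suppose $R$ is not a one-holed torus. Then $R$ is filled by two separating curves, so by (T) it has a pseudo-Anosov map acting trivially on $H_1(R)$. A high power of this map takes $c$ to a homologous curve $c'$ such that $c\cup c'$ fills $R$. In particular, $c$ and $c'$ are balanced. To *move* $c$ means to replace it by $c'$.

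In every move below, all curves of $C$ are nonseparating in $Y$, except for $b_*$ when $g\ge5$ is odd. In that case $b_*$ bounds a pair of pants on one side and a surface of genus at least two on the other. So $R$ is never a one-holed torus.

**Chains.** In the first two cases below, the sets
$$C_j=\{b_1,\dots,b_j,a_{j+1},\dots,a_k\}\qquad(0\le j\le k)$$
will be multicurves, and each pair $a_j,b_j$ will be balanced. There will also be an index $m$ such that:

- $C_j$ is disjoint from $e_1$ for $j<m$, and from $e_2$ for $j\ge m$;
- $p_m>0$ and $q_m>0$, and $a_m$ has zero algebraic intersection with $e_2$.

These conditions give (c). They also give (b). Indeed, $X_0$ is upper triangular with nonzero diagonal. The vector $p$, and hence $X_0^{-1}p$, is supported on indices $\le m$, while $q$ is supported on indices $\ge m$. So
$$q^{\mathsf T}X_0^{-1}p=\frac{q_mp_m}{i(a_m,b_m)}\neq0 .$$

**Case 1: $g\ge5$ is odd and $k\ge2$, or $g$ is even and $k\ge3$.** View $O$ as a chain of two-holed tori, followed by a pair of pants if $g$ is even. Cut each two-holed torus into pants along two nonseparating curves. The cuffs of all these pants are $\xi(Y)-1$ curves, all nonseparating in $Y$. Let $\gamma$ consist of $k-1$ of them, including $c_1$ and $c_2$ if $g$ is even.

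Put $m=1$ for odd $g$ and $m=2$ for even $g$. Let $C_{m-1}=\gamma\cup a_*$ and $C_m=\gamma\cup b_*$. For even $g$, obtain $C_0$ from $C_1$ by moving $c_2$. This keeps $\partial Y_1$, so $C_0$ is disjoint from $e_1$.

Obtain $C_{m+1},\dots,C_k$ from $C_m$ by moving, one at a time, the $k-m$ curves of $C_m$ that are not in $\partial Y_2$. These multicurves contain $\partial Y_2$, so they are disjoint from $e_2$. We have a chain from $A=C_0$ to $B=C_k$.

To prove (a), suppose that a curve $c$ of $Y$ is disjoint from $A\cup B$. It is not one of the $a_j$ or $b_j$, since $i(a_j,b_j)>0$. So it is nonperipheral in a component of $Y\setminus C_m$, and this component lies in $Y_2$. Since $Y_2$ is connected and $k>m$, the component is adjacent to some $a_j$ with $j>m$. For the least such $j$, the curve $c$ is nonperipheral in the subsurface filled by $a_j\cup b_j$. This is a contradiction.

**Case 2: $k=1$, or $g$ is even and $k=2$.** If $k=1$, put $Y'=Y$ and $Y_i'=Y_i$. If $k=2$, let $Y'$ and $Y_i'$ be these surfaces cut along $c_3$. They remain connected.

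For odd $g$, put $a_1=a_*$. For even $g$, let $a_1$ be a curve homologous to $c_2$ that fills $Y_1'$ together with $c_2$. This curve crosses $c_2$. It also crosses $b_*$, because $b_*$ enters $Y_1'$ essentially and is disjoint from $c_2$. In both cases, $a_1$ crosses every component of $\partial Y_2$. It has zero algebraic intersection with $e_2$ and with every curve in $Y_2$.

Let $\psi$ be a pseudo-Anosov map of $Y_2'$ with attracting lamination $\Lambda$. For large $n$, the curves $a_1$ and $b_1=\psi^n(c_1)$ fill $Y'$. Otherwise, compactness would give a nonzero measured lamination on $Y'$ having zero intersection with both $a_1$ and $\Lambda$. Since $Y'\setminus Y_2'$ is a pair of pants, it would be supported on $\Lambda\cup\partial Y_2$. But $a_1$ crosses every component of that set.

The filling pair $a_1,b_1$ meets every essential arc of $Y'$, so $p_1,q_1>0$. For $k=1$ we are done, with $m=1$.

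For $k=2$, put $a_2=c_3$, and obtain $b_2$ by moving $c_3$ in the multicurve $\partial Y_2\cup b_1\cup c_3$. This gives a chain with $m=1$. Since $a_1\cup b_1$ fills $Y\setminus c_3$ and $b_2$ crosses $c_3$, property (a) holds.

**Case 3: $g=3$ and $k=2$.** Model $Y$ as $\mathbb R^2/\mathbb Z^2$ minus small discs around $(0,0)$ and $(\frac12,0)$. Take $e_1\subset[0,\frac12]\times\{0\}$ and $e_2\subset[\frac12,1]\times\{0\}$. Let $A$ consist of $a_*$ and the vertical circle through $(\frac34,0)$. Let $B$ consist of $b_*$ and the vertical circle through $(\frac14,0)$. Then
$$X_0=\begin{pmatrix}4&2\\2&0\end{pmatrix},\qquad p=q=\begin{pmatrix}2\\1\end{pmatrix},\qquad q^{\mathsf T}X_0^{-1}p=1 .$$
This is (b). Property (a) holds because $A$ and $B$ are pants decompositions with no common curve. Property (c) holds because $a_*$ and $b_*$ are null-homologous, $a_*$ crosses $e_2$ and both curves of $B$, and $b_*$ crosses both curves of $A$. ∎

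## 6. Degree three in genus two

Call a pants decomposition of $S_2$ by three nonseparating curves a *theta system*. Each of its two pairs of pants is bounded by all three curves.

**Lemma 6.** *Let $(a,b,c)$ be a theta system. Let $x$ be a curve disjoint from $b$ and $c$, and let $y$ be a curve disjoint from $a$. Then*
$$i(x,y)=i(x,a)\,\max\{i(y,b),\,i(y,c)\}.$$

*Proof.* Say $i(y,b)\ge i(y,c)$. In each pair of pants, $x$ consists of $i(x,a)/2$ arcs from $a$ to $a$ that separate $b$ from $c$. The curve $y$ has $i(y,c)$ arcs from $b$ to $c$, and $(i(y,b)-i(y,c))/2$ arcs from $b$ to $b$. In minimal position these cross each arc of $x$ once and twice, respectively. The total over both pairs of pants is $i(x,a)\,i(y,b)$.

No bigon between $x$ and $y$ can meet $a\cup b\cup c$, since each of these three curves is disjoint from one of $x,y$ and in minimal position with the other. So the count is minimal. ∎

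**Proposition 7.** *Every normal subgroup $N$ of $\mathrm{Mod}(S_2)$ satisfying $(*)$ contains a pseudo-Anosov element of degree three.*

*Proof.* Let $\alpha=(a_1,a_2,a_3)$ be a theta system. Let $s$ be a separating curve disjoint from $a_2$ and $a_3$, with $i(s,a_1)=2$. By $(*)$, $N$ meets the free group $\langle T_{a_1},T_s\rangle$ in a nontrivial normal subgroup. Such a subgroup cannot centralise $T_{a_1}$. So some $\phi\in N$ fixes $a_2$ and $a_3$ but not $a_1$. Put $\kappa=i(a_1,\phi a_1)>0$.

The mapping class group acts transitively on theta systems with a distinguished curve. So we can apply three conjugates of $\phi$ in succession to obtain theta systems
$$(a_1,a_2,a_3)\to(b_1,a_2,a_3)\to(b_1,b_2,a_3)\to(b_1,b_2,b_3)=\beta$$
with $i(a_j,b_j)=\kappa$.

Lemma 6, applied to the third system, gives $i(a_2,b_3)=\kappa^2$. Applied to the second, it then gives $i(a_1,b_2)=\kappa^2$ and $i(a_1,b_3)=\kappa^3$. Thus
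$$X=i(\alpha,\beta)=\begin{pmatrix}\kappa&\kappa^2&\kappa^3\\0&\kappa&\kappa^2\\0&0&\kappa\end{pmatrix}.$$
The pants decompositions $\alpha$ and $\beta$ have no common curve, so they fill. Put
$$D=\mathrm{diag}(4\kappa,\,4\kappa^3,\,4\kappa),\qquad f=T_\alpha^DT_\beta^{-D}.$$
Since $b_j\in N\cdot a_j$, we have $f\in N$. By (T), $f$ is pseudo-Anosov, and $(\lambda-1)^2/\lambda$ is the largest eigenvalue of $GG^{\mathsf T}$, where
$$G=D^{1/2}XD^{1/2}=\begin{pmatrix}2\sqrt m&m&m\\0&m&m\\0&0&2\sqrt m\end{pmatrix},\qquad m=4\kappa^4 .$$

The sums of the squares of the minors of $G$ of sizes $1$, $2$ and $3$ are
$$4m^2+8m,\qquad 16m^3+16m^2,\qquad 16m^4 .$$
With $P=4m^2+4m$ and $Q=4m$, these equal $P+Q$, $PQ$ and $(P-Q)^2$. So $\lambda$ is a root of
$$(t-1)^6-(P+Q)\,t(t-1)^4+PQ\,t^2(t-1)^2-(P-Q)^2t^3 .$$
This polynomial factors as
$$\big((t-1)^3-Pt^2+Qt\big)\big((t-1)^3-Qt^2+Pt\big).$$
Both factors are monic integer cubics with constant term $-1$, and neither vanishes at $\pm1$. So both are irreducible, and $\lambda$ has degree three. ∎

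For example, for $N=\mathcal I_2$ take $\phi=T_s$, so that $\kappa=4$. Then
$$T_{a_1}^{16}T_{a_2}^{256}T_{a_3}^{16}\,T_{b_1}^{-16}T_{b_2}^{-256}T_{b_3}^{-16}\in\mathcal I_2$$
has a stretch factor with minimal polynomial $t^3-4198403\,t^2+4099\,t-1$.

## 7. Proof of Theorem A

By [Th] and [Lo], no degree outside $\mathcal D_g$ occurs. A subgroup satisfying $(*)$ is infinite, so Theorem B gives every even degree in $\mathcal D_g$. Propositions 3 and 4 give every odd degree for $g\ge3$. For $g=2$ the only odd degree is three, and Proposition 7 gives it. The subgroups listed in the theorem satisfy $(*)$ because the corresponding quotients of $\mathcal I_g$ are solvable. ∎
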